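# Multiphoton population trapping in the continuum: sharp limits to quantum interference effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharp limits are derived for the interference of any number of photons in optical waveguides coupled to a continuum. With one photon in each of $N$ waveguides, the probability that no photon decays never exceeds that of thermal light with the same mean photon numbers. In particular it is at most $2^{-\Lambda}$, where $\Lambda$ is the mean number of decayed photons. The probabilities of complete trapping and complete decay have product at most $2^{-N}$, and all structures reaching this value are identified. Sharp limits are also obtained for $n$ photons per waveguide. The results need neither symmetry nor the Markovian approximation, and they cover partially distinguishable wave packets. They include the inequality $\operatorname{per}A\,\det(2I-A)\le1$ for $0\le A\le I$, which proves a conjecture of Ebrahimnejad, Nagda and Oveis Gharan with the optimal constant.

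## I. INTRODUCTION

Discrete states that share a continuum can be protected from decay by interference [1]. Longhi [2] studied an optical version of this effect, in which two channel waveguides leak into one slab. He showed that two photons, injected one per channel, eventually either both remain trapped or both decay, each with probability $1/2$. The effect is related to Hong-Ou-Mandel interference [3] and to two-photon absorption at a lossy beam splitter [4]. Later studies addressed the role of particle statistics, in theory [5] and in experiment [6], and the use of dark states as entanglement filters [7].

For $N$ single photons, the probability that all are found in a given set of modes is the permanent of a matrix $A$ with $0\le A\le I$ [8]. It is much less clear how large this probability can be, and it need not even be largest for indistinguishable photons [9]. Sharp limits are known for gathering all photons in one mode [10,11], but trapping generally involves many modes. The bound $\operatorname{per}A\le\|A\|^N$ [12] gives no information when a dark state exists. It was refined by Berkowitz and Devlin [13] and by Ebrahimnejad, Nagda and Oveis Gharan [14]. The latter authors proved

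$$
\operatorname{per}A\le(1-\epsilon^2/20)^N,\qquad \epsilon=1-\operatorname{tr}A/N, \tag{1}
$$

and conjectured that the dependence on $\epsilon$ can be made linear. For a fixed number of decay channels, the bounds of Refs. [13,14] become trivial as $N\to\infty$. The optimal approximation algorithm found recently [15] determines the permanent only within a factor exponential in $N$.

In this work the two-photon result of Ref. [2] is extended to a sharp law for any number of waveguides and photons. For single photons the right-hand side of Eq. (1) is replaced by $2^{-\epsilon N}$, which is attained whenever $\epsilon N$ is an integer not exceeding $N/2$. This follows from a stronger bound in terms of a determinant. The derivation adapts the strategy of Ball's theorem on sections of the cube [16], which combines the Brascamp-Lieb inequality and a one-dimensional integral inequality with a separate treatment of dominant coordinates. The ingredients supplied here are an integral inequality for Laguerre polynomials and an exact rule for removing one waveguide.

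## II. POPULATION TRAPPING IN A WAVEGUIDE ARRAY: BASIC MODEL AND CLASSICAL DESCRIPTION

### A. The model

Let us consider single-mode channel waveguides W$_1$, W$_2,\dots$ coupled to one or more slabs. In the paraxial and quasi-monochromatic regime of Ref. [2], the amplitudes $c_j$ of the channel modes and $c(k)$ of the slab modes obey

$$
\begin{aligned}
i\,\partial_zc_j&=\sum_lH_{jl}c_l+\int dk\,g_j(k)c(k),\\
i\,\partial_zc(k)&=\Delta\beta(k)c(k)+\sum_jg_j^*(k)c_j .
\end{aligned}\tag{2}
$$

The Hermitian matrix $H$, the couplings $g_j(k)$ and the dispersion $\Delta\beta(k)$ are arbitrary.

Light is injected into the first $N$ channels. Let $\phi_j(z)$ be the field produced by unit excitation of W$_j$. Since power is conserved, these fields are orthonormal. We write $\phi_j=v_j+w_j$, where $v_j$ is the part in the channels and $w_j$ is the part in the continuum, and introduce the $N\times N$ Gram matrices

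$$
A_{jl}=\langle v_j,v_l\rangle,\qquad B_{jl}=\langle w_j,w_l\rangle,\qquad A,B\ge0,\qquad A+B=I. \tag{3}
$$

Our bounds use only Eq. (3). They therefore hold at every distance $z$, and also for any passive linear network whose outputs are divided into two sets.

### B. Trapped states and fractional decay

For a classical input with amplitude vector $c$, the leaked power is $c^\dagger Bc$. The eigenvalues of $B$ lie in $[0,1]$, and a trapped superposition of the inputs has eigenvalue zero. We call $\Lambda=\operatorname{tr}B$ the total leakage. If $r$ orthogonal superpositions have decayed completely and the other $N-r$ are trapped, then $B$ is a projector and $\Lambda=r$.

As an example, take $\ell$ identical channels with equal couplings to one continuum. In the Markovian approximation, with a real decay constant $\sigma$ and a common phase removed, Eq. (2) becomes $\partial_zc_j=-\sigma\sum_lc_l$. Hence

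$$
B=\left(1-e^{-2\ell\sigma z}\right)E_\ell, \tag{4}
$$

where $E_\ell$ is the $\ell\times\ell$ matrix with all entries equal to $1/\ell$. The structure of Ref. [2] has $\ell=2$.

Two channels will be said to form a *balanced pair* if they contribute a direct summand $E_2$ to $B$, up to a change of phase of the input modes.

## III. QUANTUM DESCRIPTION AND LIMITS TO NONCLASSICAL EFFECTS

### A. Photon counting statistics

Let $\hat a^\dagger(\phi)$ create a photon in the field $\phi$, with $[\hat a(\phi),\hat a^\dagger(\phi')]=\langle\phi,\phi'\rangle$. If W$_j$ is excited with $n_j\ge1$ photons, the state at distance $z$ is [2]

$$
|\mathcal Q\rangle=\prod_{j=1}^N\frac{[\hat a^\dagger(v_j)+\hat a^\dagger(w_j)]^{n_j}}{\sqrt{n_j!}}\,|0\rangle. \tag{5}
$$

For any vectors $v_j$ with Gram matrix $A$, the commutation relations give

$$
F(A)\equiv\Big\|\prod_j\frac{\hat a^\dagger(v_j)^{n_j}}{\sqrt{n_j!}}|0\rangle\Big\|^2=\frac{\operatorname{per}A[\mathbf n]}{\prod_jn_j!}, \tag{6}
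$$

where $A[\mathbf n]$ is obtained by repeating row and column $j$ of $A$ a total of $n_j$ times.

Let $P_T$ be the probability that all photons remain in the channels, $P_D$ the probability that all decay, and $p_m$ the probability that exactly $m$ decay. Equation (5) yields the known expressions [8,17]

$$
P_T=F(A),\qquad P_D=F(B),\qquad\sum_mp_my^m=F(A+yB). \tag{7}
$$

The last one follows on replacing $w_j$ by $\sqrt y\,w_j$.

Let $\mathbb E_B$ denote the average over a centered circular complex Gaussian vector $\zeta$ with covariance $B$. Wick's theorem reads $\mathbb E_B\prod_j|\zeta_j|^{2k_j}=\operatorname{per}B[\mathbf k]$. Since $I[\mathbf n]$ consists of diagonal blocks of ones, the expansion of the permanent of a sum gives

$$
\operatorname{per}(I-B)[\mathbf n]=\sum_{\mathbf k}\operatorname{per}B[\mathbf k]\prod_j(-1)^{k_j}\binom{n_j}{k_j}^2(n_j-k_j)!\,.
$$

In terms of the Laguerre polynomials $L_\nu(x)=\sum_k\binom\nu k(-x)^k/k!$, we obtain

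$$
P_T=\mathbb E_B\prod_jL_{n_j}(|\zeta_j|^2). \tag{8}
$$

For $n_j=1$, representations of this kind were used in Refs. [14,18].

For a balanced pair with $\nu$ photons in each channel, $v_1$ and $v_2$ are parallel and have squared norm $1/2$. The same holds for $w_1$ and $w_2$. Hence $P_T=P_D=q_\nu$, where

$$
q_\nu=4^{-\nu}\binom{2\nu}{\nu}. \tag{9}
$$

The strictly decreasing sequence $q_\nu=\frac12,\frac38,\frac5{16},\dots$ is familiar from the balanced beam splitter [19].

### B. Limits for monochromatic beams

Let us assume that $n_j\ge n\ge1$ for all $j$, and set $q=q_n$ and $\kappa=1/q-1$. The central result of this work is that, for every structure,

$$
\boxed{\,P_T\le\frac1{\det(I+\kappa B)}\le q^{\Lambda}.\,} \tag{10}
$$

For single photons $\kappa=1$, and Eq. (10) states that [20]

$$
\operatorname{per}A\le\frac1{\det(2I-A)}\le2^{\operatorname{tr}A-N}\qquad(0\le A\le I). \tag{11}
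$$

The determinant has a simple meaning. A coherent input with amplitudes $c$ leaves the continuum empty with probability $\exp(-c^\dagger Bc)$. Averaging over independent thermal inputs of mean photon number $\kappa$ gives $1/\det(I+\kappa B)$.

The second inequality in Eq. (10) follows by applying $1+\kappa\lambda\ge(1+\kappa)^\lambda$ to each eigenvalue $\lambda\in[0,1]$ of $B$. It is strict unless $B$ is a projector. The first inequality is proved in the next two steps.

#### 1. An inequality for Laguerre polynomials

Let $f(x)=e^{-x}L_\nu(x)$ with $\nu\ge1$. We first show that

$$
K_\nu(s)\equiv s\int_0^\infty|f(x)|^s\,dx<q_\nu\qquad\text{for all }s>2. \tag{12}
$$

Note that $K_\nu(2)=q_\nu$. This is Eq. (8) for $B=E_2$, where $\zeta_1=\zeta_2$ and $|\zeta_1|^2$ is exponentially distributed with mean $1/2$.

Let $0<x_1<\dots<x_\nu$ be the zeros of $L_\nu$. Write $(\nu+1)K_\nu(s)=X(s)+Y(s)$, where $X$ and $Y$ are the contributions of $x<x_1$ and $x>x_1$. Set $s=2(1+t)$ with $t>0$.

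On $[0,x_1)$ one has $-f'/f=1+\sum_i(x_i-x)^{-1}$, which increases from $\nu+1$ to infinity. Thus $\rho=-(\nu+1)f/f'$ decreases from 1 to 0, and $d\mu=-d\rho$ is a probability measure on this interval. Integration by parts and Jensen's inequality give

$$
X(s)=-\int_0^{x_1}\rho\,(f^s)'\,dx=1-\int f^s d\mu\le1-\eta^{1+t},\qquad \eta\equiv\int f^2d\mu. \tag{13}
$$

In particular $X(2)=1-\eta$, so that $Y(2)=\delta+\eta$ with $\delta=(\nu+1)q_\nu-1$. For $\nu=1,2,3$ one has $\delta=0,\frac18,\frac14$. Moreover $\delta$ increases with $\nu$, because $q_{\nu+1}/q_\nu=(2\nu+1)/(2\nu+2)$.

Let $h<e^{-1/2}$ be an upper bound for $|f|$ on $[x_1,\infty)$, and define $\alpha>0$ by $e^{-\alpha}=eh^2$. Since $1+t<e^t$,

$$
Y(s)\le(1+t)h^{2t}\,Y(2)<e^{-\alpha t}(\delta+\eta). \tag{14}
$$

Adding Eqs. (13) and (14), we find

$$
(\nu+1)[K_\nu(s)-q_\nu]<\eta\,(e^{-\alpha t}-\eta^t)-\delta\,(1-e^{-\alpha t}). \tag{15}
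$$

The right-hand side is nonpositive if $\eta\ge e^{-\alpha}$. Otherwise, write $\eta=e^{-\alpha-\xi}$ with $\xi>0$. Then

$$
\eta\,(e^{-\alpha t}-\eta^t)\le e^{-\alpha}\,\xi e^{-\xi}\,te^{-\alpha t}\le h^2te^{-\alpha t}\le\frac{h^2}{\alpha}(1-e^{-\alpha t}).
$$

Equation (12) therefore holds if either $\eta\ge e^{-\alpha}$ or $h^2\le\alpha\delta$.

It remains to choose $h$. Laguerre's equation becomes $xf''+(1+x)f'+(\nu+1)f=0$, which implies

$$
\frac d{dx}\Big[f^2+\frac{xf'^2}{\nu+1}\Big]=-\frac{1+2x}{\nu+1}f'^2\le0.
$$

Hence the values of $|f|$ at successive critical points decrease (Sonin's argument [21]). The first critical point beyond $x_1$ has $f<0$, so $\max_{x\ge x_1}|f|=-\min f$. Three cases cover all $\nu$.

- For $\nu=1$, $\min f=f(2)=-e^{-2}$. Taking $h=e^{-2}$ gives $\alpha=3$, while $\eta=Y(2)=4\int_1^\infty(x-1)^2e^{-2x}dx=e^{-2}>e^{-\alpha}$.
- For $\nu=2$, $-\min f=(\sqrt3-1)e^{\sqrt3-3}<\frac14$. Taking $h=\frac14$ gives $\alpha=\ln16-1>1$, so $\alpha\delta>\frac18>h^2$.
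- For $\nu\ge3$, we use the representation $f(x)=\frac1{\nu!}\int_0^\infty e^{-\tau}\tau^\nu J_0(2\sqrt{x\tau})\,d\tau$ [21]. It shows that $f$ is an average of values of the Bessel function $J_0$, whose minimum is $-0.4027\ldots$. Taking $h=0.41$ gives $\alpha>0.78$, so $\alpha\delta>0.19>h^2=0.1681$.

This proves Eq. (12).

#### 2. The trapping bound

We prove Eq. (10) by induction on $N$ at fixed $n$, the case $N=0$ being trivial. If $B_{jj}=0$, row and column $j$ of $B$ vanish, and W$_j$ drops out of both Eq. (8) and the determinant. We may thus assume that all $B_{jj}>0$.

Let us introduce $C=B(I+\kappa B)^{-1}$. From $0\le B\le I$ it follows that

$$
qB\le C\le qI.
$$

*Case (i): $C_{jj}<q/2$ for every $j$.* We use the Gaussian form of the Brascamp-Lieb inequality. If $C\le\operatorname{diag}(s_jC_{jj})$, then for nonnegative measurable functions $U_j$,

$$
\mathbb E_C\prod_jU_j(\zeta_j)\le\prod_j\big[\mathbb E_C\,U_j(\zeta_j)^{s_j}\big]^{1/s_j}. \tag{16}
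$$

This is Theorem 1(i) of Ref. [22], with each $\zeta_j$ regarded as a vector in $\mathbb R^2$.

The hypothesis holds for $s_j=q/C_{jj}>2$. Choose $U_j(\zeta_j)=|L_{n_j}(|\zeta_j|^2)|\,e^{\kappa|\zeta_j|^2}$. Under $\mathbb E_C$, the variable $|\zeta_j|^2$ is exponential with mean $q/s_j$. Since $1/q-\kappa=1$, we get $\mathbb E_CU_j^{s_j}=K_{n_j}(s_j)/q$.

Comparing the Gaussian densities in an eigenbasis of $B$ shows that

$$
\det(I+\kappa B)\,\mathbb E_B[\,\cdot\,]=\mathbb E_C\big[\,\cdot\;e^{\kappa\sum_j|\zeta_j|^2}\big].
$$

Equations (8), (16) and (12), together with $q_{n_j}\le q$, then yield

$$
P_T\det(I+\kappa B)\le\prod_j\big[K_{n_j}(s_j)/q\big]^{1/s_j}<1. \tag{17}
$$

*Case (ii): $C_{jj}\ge q/2$ for some $j$, say $j=1$.* Set $b=B_{11}$ and $\nu=n_1$. If $b=1$, then $v_1=0$ and $P_T=0$.

Otherwise let $\chi=v_1/\sqrt{1-b}$, which is a unit vector. Let $T$ multiply $\chi$ by $\sqrt b$ and leave the orthogonal complement of $\chi$ unchanged. The vectors $v_j'=T^{-1}v_j$ with $j\ge2$ have Gram matrix $A'_{jl}=A_{jl}+A_{j1}A_{1l}/b$. Therefore $A'=I-B'$, where

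$$
B'_{jl}=B_{jl}-B_{j1}B_{1l}/b\qquad(j,l\ge2). \tag{18}
$$

As a Schur complement of $B$, this matrix satisfies $0\le B'\le I$. It describes a system of $N-1$ channels, to which the induction hypothesis applies.

Let $|\mathcal Q'\rangle=\prod_{j\ge2}\hat a^\dagger(v_j')^{n_j}(n_j!)^{-1/2}|0\rangle$, and let $|\mathcal Q'_m\rangle$ be its component with $m$ photons in the mode $\chi$. Replacing each $v'_j$ by $v_j=Tv_j'$ multiplies $|\mathcal Q'_m\rangle$ by $b^{m/2}$. Applying $\hat a^\dagger(v_1)^\nu/\sqrt{\nu!}$ then multiplies its squared norm by $(1-b)^\nu\binom{\nu+m}m$, and components with different $m$ remain orthogonal. Thus

$$
P_T=\sum_mG_m(b)\,\|\mathcal Q_m'\|^2,\qquad G_m(b)=\binom{\nu+m}m(1-b)^\nu b^m, \tag{19}
$$

while $\sum_m\|\mathcal Q'_m\|^2=F(A')$.

Let $G(b)=\max_mG_m(b)$. From $G_{m+1}/G_m=b(\nu+m+1)/(m+1)$, we see that $G=G_m$ precisely when

$$
m(1-b)\le\nu b\le(m+1)(1-b).
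$$

In the interior of this range of $b$,

$$
\frac{d\ln G_m}{db}=\frac mb-\frac\nu{1-b}<0,\qquad\frac{d\ln(bG_m)}{db}=\frac{m+1}b-\frac\nu{1-b}>0.
$$

So $G(b)$ is strictly decreasing and $bG(b)$ is increasing on $(0,1)$. At $b=1/2$ the maximum equals $q_\nu$ and occurs for $m=\nu-1$ and $m=\nu$. Since $C_{11}\ge qb$ and $C_{11}\ge q/2$, it follows that

$$
bG(b)\le q_\nu\max(b,\tfrac12)\le C_{11}. \tag{20}
$$

Finally, the matrix $0\oplus B'$ differs from $B$ by a term of rank one. The matrix determinant lemma and the identity $\kappa BC=B-C$ give

$$
\frac{\det(I+\kappa B')}{\det(I+\kappa B)}=1-\frac{\kappa(BC)_{11}}b=\frac{C_{11}}b. \tag{21}
$$

Combining Eqs. (19)–(21) with the induction hypothesis, we obtain

$$
P_T\le G(b)F(A')\le\frac{G(b)}{\det(I+\kappa B')}=\frac{bG(b)}{C_{11}\det(I+\kappa B)}\le\frac1{\det(I+\kappa B)}.
$$

This completes the proof of Eq. (10).

#### 3. Structures that reach the limit

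*The equality $P_T=q^\Lambda$ holds if and only if the excited channels consist of balanced pairs with $n$ photons per channel, together with channels for which $B_{jj}=0$.*

Sufficiency follows from Eq. (9), because $F$ factorizes over direct sums.

For necessity we again use induction on $N$. Equality requires $B$ to be a projector, of rank $r$ say, so that $C=qB$. There is nothing to prove if $r=0$. If $r>0$, the strict inequality (17) excludes case (i), and we may take $b=B_{11}\ge1/2$. Then $B'$ is a projector of rank $r-1$, and

$$
P_T\le G(b)F(A')\le q\cdot q^{r-1}.
$$

Equality forces $b=1/2$, $n_1=n$ and $F(A')=q^{r-1}$. It also forces $|\mathcal Q_m'\rangle=0$ unless $m=n-1$ or $m=n$.

By the induction hypothesis, $|\mathcal Q'\rangle$ is proportional to a number state of orthonormal modes $e_i$ with occupations $N_i\ge n$. Each balanced pair supplies one mode with $2n$ photons, and each unpaired channel supplies one mode with $n_j$ photons.

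Since $AB=0$, we have $\sum_jB_{j1}v_j=0$. Applying $T^{-1}$ shows that $\chi$ lies in the span of the $v_j'$, so $\chi=\sum_i\chi_ie_i$. The photon number $m$ in this mode has mean and variance

$$
\sum_i|\chi_i|^2N_i\ge n,\qquad\sum_{i\ne k}|\chi_i\chi_k|^2N_i(N_k+1).
$$

As $m\le n$, it must equal $n$ with certainty, and the variance vanishes. Hence $\chi$ is, up to a phase, the mode of one unpaired channel carrying $n$ photons, say W$_2$. It follows that $v_1$ and $v_2$ are parallel, have squared norm $1/2$, and are orthogonal to all $v_j=v_j'$ with $j>2$. Thus W$_1$ and W$_2$ form one more balanced pair, as required.

For single photons the determinant in Eq. (10) is also optimal for every prescribed list of nonzero eigenvalues $\lambda_1,\dots,\lambda_r$ of $B$, if $N$ is left free. Indeed, for $B=\bigoplus_i\lambda_iE_\ell$, Eq. (8) gives

$$
P_T=\prod_i\int_0^\infty\Big(1-\frac{\lambda_i\tau}\ell\Big)^\ell e^{-\tau}d\tau\;\longrightarrow\;\prod_i\frac1{1+\lambda_i}\qquad(\ell\to\infty).
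$$

Dominated convergence applies for $\tau\le\ell/\lambda_i$, and the rest of each integral has modulus at most $e^{-\ell}$. This limit is an instance of the quantum central limit theorem [23]. Equation (10) shows that no finite array can exceed it.

#### 4. Multiphoton bunching

Let us now take $n_j=n$ for all $j$. Exchanging $A$ and $B$ in Eq. (10) gives a bound on $P_D$. Multiplying the two bounds, we obtain

$$
P_TP_D\le\frac{q^N}{\det(I+q\kappa^2AB)}\le q^N. \tag{22}
$$

By the characterization above, $P_TP_D=q^N$ exactly when $N$ is even and all channels belong to balanced pairs. In that case $P_T=P_D=q^{N/2}$.

Independent classical particles would give $P_TP_D=\prod_j(A_{jj}B_{jj})^n\le4^{-nN}$. For even $N$, interference therefore raises the largest attainable product by exactly the factor $\binom{2n}n^N$. The result of Ref. [2] is the case of equality with $N=2$ and $n=1$.

This is also the only case with $N\ge2$ in which bunching is perfect, meaning that $P_T+P_D=1$ with both terms nonzero. To see this, suppose by symmetry that $p=P_D\le1/2$. The mean number of decayed photons is $n\Lambda$, so $\Lambda=Np$. Convexity of $4^{-p}$ and Eq. (10) give $4^{-p}\le1-p\le q^{Np}$. This requires $N=2$, $n=1$ and $p=1/2$.

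When $0<\Lambda<N/2$, the bound $P_D\le q^{N-\Lambda}$ can be sharpened. If some $B_{jj}$ vanishes, then $P_D=0$. Otherwise, apply Eq. (16) with covariance $B$ and $s_j=1/B_{jj}$ to $P_D=\mathbb E_B\prod_j(|\zeta_j|^{2n}/n!)$. The result is

$$
\ln P_D\le\sum_jB_{jj}\,\Phi(1/B_{jj}),\qquad\Phi(s)=\ln\frac{\Gamma(ns+1)}{s^{ns}(n!)^s}.
$$

The function $\Phi$ is concave, since $\Phi''(s)=n^2\sum_{k\ge1}(ns+k)^{-2}-n/s<0$. Jensen's inequality with weights $B_{jj}/\Lambda$ then yields

$$
P_D\le\left[\frac{\Gamma(n\ell+1)}{\ell^{\,n\ell}(n!)^\ell}\right]^\Lambda,\qquad\ell=N/\Lambda. \tag{23}
$$

If $\Lambda$ and $\ell$ are integers, Eq. (6) shows that equality holds for $\Lambda$ copies of the structure (4) in the limit $z\to\infty$. When $B$ is a projector of rank one, Eq. (23) reduces to the single-mode limits of Refs. [10,11].

Partial decay is constrained as well. For single photons, apply Eq. (10) to the matrix $(1-y)B$ with $0\le y\le1$. By Eq. (7), this gives $\sum_mp_my^m\le(2-y)^{-\Lambda}$. For $0<m_0\le\Lambda$, the choice $y=2m_0/(\Lambda+m_0)$ yields

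$$
\sum_{m\le m_0}p_m\le\Big(\frac{\Lambda+m_0}{2m_0}\Big)^{m_0}\Big(\frac{\Lambda+m_0}{2\Lambda}\Big)^{\Lambda}, \tag{24}
$$

independently of the size of the array.

### C. Limits for wave packets

Let us finally suppose that the $n_j$ photons in W$_j$ occupy a normalized temporal envelope $r_j(t)$, with arbitrary shape and delay. The propagated fields $\phi_j(z)\,r_j(t-z/v_g)$, where $v_g$ is the group velocity, are still orthonormal. The matrices (3) are replaced by

$$
\tilde A_{jl}=A_{jl}R_{jl},\qquad\tilde B_{jl}=B_{jl}R_{jl},\qquad R_{jl}=\int dt\,r_j^*(t)r_l(t). \tag{25}
$$

These are again Gram matrices with sum $I$, so all results of Sec. III.B apply to them. Since $R_{jj}=1$, the total leakage is unchanged, and

$$
P_T\le\frac1{\det(I+\kappa\tilde B)}\le q^\Lambda,\qquad P_D\le q^{N-\Lambda}. \tag{26}
$$

The bounds in terms of $\Lambda$ do not depend on the envelopes, so they also hold for statistical mixtures such as those caused by timing jitter. Partial distinguishability can increase the bunching probability of a given structure [9], but it cannot raise it above these limits.

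For a balanced pair with one photon per channel, Eqs. (7) and (25) give $P_T=P_D=(1+|R_{12}|^2)/4$. Exactly one photon decays with probability $(1-|R_{12}|^2)/2$. This is the coincidence dip of Ref. [2] for independent wave packets, and the limit (22) is reached where the dip goes to zero.

## IV. CONCLUSIONS

We have derived sharp limits to the trapping and collective decay of photon number states in an arbitrary waveguide structure coupled to a continuum. With $n$ photons per channel and total leakage $\Lambda$, complete trapping has probability at most $[4^{-n}\binom{2n}n]^\Lambda$, whatever the size of the array. Apart from channels that do not leak, only copies of the two-channel structure of Ref. [2] attain this value. For single photons the exact limit at a given nonzero leakage spectrum is set by thermal light, and the corresponding permanent inequality proves the conjecture of Ref. [14] with the best constant.

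Two questions are not settled here. One is the exact maximum of $P_TP_D$ for odd $N$. The other is whether the same limits hold when photons in different channels are entangled in frequency or polarization, which can enhance bunching [24].
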